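\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\title{On uniform estimates for the convolution powers of complex functions on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Randles and Saloff-Coste showed that the normalized sup-norm of the $n$th convolution power of a finitely supported function $\phi:\Z\to\C$ is comparable to $n^{-1/m}$. The integer $m$ depends discontinuously on $\phi$, and the constants are not controlled. We prove a two-sided estimate that holds for all $\phi$ and all $n$ at once. If $\phi$ is supported in an interval of length $L$, then each norm $\|\phi^{(n)}\|_p$, $1\leq p\leq\infty$, is comparable to an explicit expression in $|\hat\phi|$ and the first $L+1$ derivatives of $\log\hat\phi$. One of the two constants is absolute, the other is of order $L^{1-2/p}$, and both orders are optimal. We also prove an inequality of Kolmogorov--Rogozin type for complex functions, with an absolute constant and the optimal exponent.
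\end{abstract}

\noindent{\small\bf Keywords:} Convolution powers, Uniform estimates, Oscillatory integrals.\\

\noindent{\small\bf Mathematics Subject Classification:} Primary 42A85; Secondary 30D45, 60E15, 65M12.

\section{Introduction}

\noindent For a finitely supported function $\phi:\Z\to\C$, let $\phi^{(n)}=\phi*\cdots*\phi$ be the convolution of $n$ copies of $\phi$. These powers are the fundamental solutions of explicit difference schemes, and they also describe repeated smoothing of data; their history is told in \cite{DSC}. As in \cite{RSC}, we call the support of $\phi$ \emph{admissible} if it is finite and has at least two points. Write
\begin{equation*}
\hat\phi(\xi)=\sum_{x\in\Z}\phi(x)e^{ix\xi},\qquad A=\sup_{\xi\in\R}|\hat\phi(\xi)|.
\end{equation*}
Randles and Saloff-Coste \cite[Theorem 1.1]{RSC} proved that, for each $\phi$ with admissible support, there are an integer $m\geq2$ and constants $C_\phi,C_\phi'>0$ with
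\begin{equation}\label{old}
C_\phi n^{-1/m}\leq A^{-n}\|\phi^{(n)}\|_\infty\leq C_\phi'n^{-1/m}\qquad(n\geq1).
\end{equation}
This is a statement about one function at a time. It gives no information when $\phi$ varies with $n$, as it does when the coefficients of a scheme depend on the mesh. Our purpose is to determine the size of $\phi^{(n)}$ as a function of both $\phi$ and $n$.\\

\noindent An example shows what is missing from \eqref{old}. For $\alpha\in\R$ and $\sigma\geq0$ with $0<b:=\alpha^2+\sigma^2\leq1/4$, let
\begin{equation}\label{exdef}
\phi(0)=1-b,\qquad\phi(\pm1)=\frac{b\pm\alpha}{2},
\end{equation}
and let $\phi$ vanish elsewhere. This is the Lax--Wendroff scheme with an added viscosity $\sigma^2$, and $A=1$. One has $m=2$ when $\sigma>0$ and $m=3$ when $\sigma=0$, so the constants in \eqref{old} must degenerate as $\sigma\to0$. In Subsection \ref{threepoint} we deduce from our results that
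\begin{equation}\label{exsup}
\|\phi^{(n)}\|_\infty\asymp\frac{1}{1+\sigma n^{1/2}+|n\alpha|^{1/3}}
\end{equation}
and
\begin{equation}\label{exone}
\|\phi^{(n)}\|_1\asymp1+\min\left\{|n\alpha|^{1/2},\ \frac{n^{1/8}}{|\alpha|^{1/4}},\ \frac{|\alpha|^{1/2}}{n^{1/4}\sigma^{3/2}}\right\}.
\end{equation}
Here and throughout, $X\asymp Y$ means that $cY\leq X\leq CY$, and $c,C$ denote positive \emph{absolute} constants which may change from line to line.\\

\noindent To state the general result, suppose that $\phi$ has admissible support contained in an interval of integer length $L$. At each real $\xi$ with $\hat\phi(\xi)\neq0$, expand
\begin{equation*}
\log\frac{\hat\phi(\xi+w)}{\hat\phi(\xi)}=\sum_{j=1}^\infty a_j(\xi)w^j
\end{equation*}
and put
\begin{equation}\label{Wdef}
W_n(\xi)=\max\left\{1,\ |na_2(\xi)|^{1/2},\ |na_3(\xi)|^{1/3},\ \dots,\ |na_{L+1}(\xi)|^{1/(L+1)}\right\}.
\end{equation}
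The zeros of $\hat\phi$ are omitted from the suprema and integrals below. Our first theorem is the uniform version of \eqref{old}.

\begin{theorem}\label{mainsup}
There are absolute constants $c,C>0$ with the following property. If $\phi:\Z\to\C$ has admissible support contained in an interval of length $L$, then for all $n\geq1$,
\begin{equation*}
c\,\sup_\xi\frac{|\hat\phi(\xi)|^n}{W_n(\xi)}\leq\|\phi^{(n)}\|_\infty\leq CL\,\sup_\xi\frac{|\hat\phi(\xi)|^n}{W_n(\xi)}.
\end{equation*}
\end{theorem}

\noindent For fixed $\phi$, the estimate \eqref{old} follows in a few lines (Remark \ref{recover}). The theorem reflects the fact that the frequencies within distance $1/W_n(\xi)$ of $\xi$ contribute to $\phi^{(n)}$ a packet of width $W_n(\xi)$ and height about $|\hat\phi(\xi)|^n/W_n(\xi)$. The same packets determine all the other norms.

\begin{theorem}\label{mainp}
Let $\phi$ and $L$ be as in Theorem \ref{mainsup}. For $1\leq p<\infty$ and $n\geq1$, set
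\begin{equation*}
\Lambda_{n,p}=\left(\int_{-\pi}^{\pi}|\hat\phi(\xi)|^{np}\,W_n(\xi)^{2-p}\,d\xi\right)^{1/p}.
\end{equation*}
Then, with absolute constants $c,C>0$,
\begin{equation*}
c\min\{1,L^{1-2/p}\}\,\Lambda_{n,p}\leq\|\phi^{(n)}\|_p\leq C\max\{1,L^{1-2/p}\}\,\Lambda_{n,p}.
\end{equation*}
\end{theorem}

\noindent For every $n$, $L$ and $p$, each inequality in these two theorems is attained up to an absolute factor (Subsection \ref{sharpL}). Since $\|\phi^{(n)}\|_1$ is the norm of convolution by $\phi^{(n)}$ on $\ell^\infty$, the case $p=1$ characterizes uniform maximum-norm stability for families of schemes with bounded stencils. Both theorems are cases of Theorem \ref{general}, which also covers convolutions of powers of several functions, and functions with exponentially decaying tails.\\

\noindent It is natural to ask, in addition, for the slowest possible decay. For a probability distribution, the Kolmogorov--Rogozin inequality \cite{Rog} gives $\|\phi^{(n)}\|_\infty\leq C(n(1-\|\phi\|_\infty))^{-1/2}$. Our third theorem is a counterpart for complex functions.

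\begin{theorem}\label{mainKR}
Let $\phi:\Z\to\C$ have support $y_1<\dots<y_N$, where $N\geq2$. Put $L=y_N-y_1$ and
\begin{equation*}
\delta=\frac1{AL}\min_{\alpha\in\R}\sum_y|y-\alpha|\,|\phi(y)|.
\end{equation*}
Then $\delta\geq A^{-1}\min\{|\phi(y_1)|,|\phi(y_N)|\}$ and, for all $n\geq1$,
\begin{equation}\label{KR1}
A^{-n}\|\phi^{(n)}\|_\infty\leq C(n\delta)^{-1/N}.
\end{equation}
Moreover,
\begin{equation}\label{KR2}
A^{-n}\|\phi^{(n)}\|_\infty\leq C\big(n(1-\|\phi\|_\infty/A)\big)^{-1/(L+1)}.
\end{equation}
\end{theorem}

\noindent By the lower bound for $\delta$, \eqref{KR1} gives a decay that is uniform over all positions of the $N$ values of $\phi$. Both exponents are optimal, and \eqref{KR1} is attained up to an absolute factor whenever $n\delta\geq1$ by the functions of Subsection \ref{lagrange}. We do not know whether $L+1$ can be replaced by $N$ in \eqref{KR2}.\\

\noindent Let us place these results among earlier ones. For a fixed function, the size of $\|\phi^{(n)}\|_1$ was found by Thom\'ee \cite{Tho}, Hedstrom \cite{Hed} and Girard \cite{Gir}. Gaussian-type bounds and refined local limit theorems appear in \cite{DSC,CF22,CF24}, and extensions to $\Z^d$ in \cite{RSC17,Ran,ARV}. Szehr and Zarouf \cite{SZ} determined the order of all $\ell^p$ norms for the powers of a Blaschke factor, and Borichev, Fouchet and Zarouf \cite{BFZ} proved the analogue of \eqref{old} for finite Blaschke products. The constants in all these works depend on the function. Uniform estimates are known for certain special families, such as Strang's schemes of odd order \cite{Des} and some compact families of Blaschke products \cite{CEZ}. We know of no earlier two-sided estimate that is uniform over all functions with a given support.\\

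\noindent The quantity \eqref{Wdef} is modelled on the functional with which Arkhipov, Chubarikov and Karatsuba \cite[Theorem 1.1]{ACK} bound oscillatory integrals with a real polynomial phase; see also Wright \cite{Wri}. In our setting the phase is complex and has logarithmic singularities, and we seek the exact dependence on the degree. The main step is to show that, in a weighted sense, only $O(L)$ packets meet at any point of $\Z$. For this we replace van der Corput's lemma by Schottky's theorem. Applying value distribution theory to the derivative of $F/F'$, as we do, is an idea of Hayman \cite{Hay}. The decomposition into annuli on which we apply it is in the spirit of \cite{CK,BN}.\\

\noindent Section \ref{localsec} introduces the scale on which $\hat\phi^n$ behaves like an exponential and compares it with $1/W_n$. Section \ref{packetsec} constructs the packets and Section \ref{countsec} counts them. Theorems \ref{mainsup} and \ref{mainp} are proved in Sections \ref{uppersec} and \ref{lowersec}. Section \ref{KRsec}, which can be read independently, proves Theorem \ref{mainKR}. The examples are in Section \ref{exsec}.

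\section{Local behavior of $\hat\phi^n$}\label{localsec}

\noindent We first isolate the one property of $F=\hat\phi^n$ that the argument needs. Write $\T=\R/2\pi\Z$, and let $D(\xi,s)$ be the open disc in $\C$ with center $\xi$ and radius $s$.

\begin{definition}
Let $0<\kappa\leq1$ and $V\geq1/\kappa$. The class $\mathcal F(\kappa,V)$ consists of the $2\pi$-periodic holomorphic functions $F$ on the strip $|\Im w|<\kappa$ such that:
\begin{enumerate}
\item $F$ is not a constant multiple of $e^{ixw}$ for any $x\in\Z$;
\item each linear combination of $F^2$, $FF'$, $(F')^2$ and $FF''$ either vanishes identically or has at most $V$ distinct zeros modulo $2\pi$ in the strip.
\end{enumerate}
\end{definition}

\noindent Because multiplicities are ignored, $V$ does not grow when powers are taken.

\begin{proposition}\label{member}
Let $\phi_1,\dots,\phi_k$ have admissible supports in intervals whose lengths add up to $L$. Then $\hat\phi_1^{n_1}\cdots\hat\phi_k^{n_k}\in\mathcal F(1,3L)$ for all $n_1,\dots,n_k\geq1$. If $\phi$ decays exponentially and its support has at least two points, then there are $\kappa$ and $V$ such that $\hat\phi^n\in\mathcal F(\kappa,V)$ for all $n\geq1$.
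\end{proposition}
\begin{proof}
Let $F=\prod\hat\phi_l^{n_l}$ and $P=\prod\hat\phi_l$. The function $F$ is not identically zero and has a complex zero, so the first condition holds. We have $F'/F=Q/P$, where $P$ and $Q$ are trigonometric polynomials with frequencies in a common interval of length $L$. Each combination in the definition is therefore $(F/P)^2$ times a trigonometric polynomial with frequencies in an interval of length $2L$. The first factor has at most $L$ distinct zeros modulo $2\pi$, and the second has at most $2L$ unless it vanishes identically.

For the second statement, choose $\kappa\leq 1$ so that $f=\hat\phi$ is holomorphic near the closed strip. As $f'/f$ is not constant, $f^n$ satisfies the first condition. Each combination for $f^n$ is $f^{2n-2}$ times a combination for $f$. The latter form a finite-dimensional space. By Hurwitz's theorem and the compactness of the unit sphere of this space, its non-zero elements have a bounded number of zeros modulo $2\pi$ in the closed strip.
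\end{proof}

\begin{definition}
For $F\in\mathcal F(\kappa,V)$, put $\lambda=F'/F$. For real $\xi$, let $\rho(\xi)$ be the largest $s\in[0,\kappa]$ such that $F\neq0$ and $s^2|\lambda'|\leq1$ on $D(\xi,s)$.
\end{definition}

\begin{lemma}\label{rholemma}
The function $\rho$ is $1$-Lipschitz and vanishes exactly at the real zeros of $F$. If $\rho(\xi)>0$, then on $D(\xi,\rho(\xi))$,
\begin{equation}\label{localform}
F(w)=F(\xi)\exp\big(\lambda(\xi)(w-\xi)+E(w)\big),\qquad|E|\leq1/2,
\end{equation}
with $E$ holomorphic. If $0<\rho(\xi)<\kappa$, there is a point $w$ such that
\begin{equation}\label{touch}
|w-\xi|\leq\rho(\xi),\qquad|\lambda'(w)|=\rho(\xi)^{-2},\qquad|\lambda(w)-\lambda(\xi)|\leq\rho(\xi)^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
If $|\xi'-\xi|=d<\rho(\xi)$, then $D(\xi',\rho(\xi)-d)\subseteq D(\xi,\rho(\xi))$, so $\rho(\xi')\geq\rho(\xi)-d$. This gives the Lipschitz bound, and the statement about zeros is clear. Integrating $\lambda'$ twice gives \eqref{localform}. Zeros of $F$ are poles of $\lambda'$, so when $0<\rho(\xi)<\kappa$ the function $\lambda'$ is holomorphic near the closed disc. By the maximality of $\rho(\xi)$, its modulus equals $\rho(\xi)^{-2}$ somewhere on that disc. One integration gives the last part of \eqref{touch}.
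\end{proof}

\noindent The radius $\rho$ depends on all the Taylor coefficients of $\log F$. For $F=\hat\phi^n$, the first $L+1$ suffice, and no dependence on $L$ enters the constants.

\begin{lemma}\label{truncate}
Let $\phi$ be as in Theorem \ref{mainsup}, $F=\hat\phi^n$ and $\kappa=1$. Then $\rho(\xi)\asymp1/W_n(\xi)$ wherever $\hat\phi(\xi)\neq0$.
\end{lemma}
\begin{proof}
Write $a_j=a_j(\xi)$. Cauchy's estimates for $\lambda'$ give $j(j-1)n|a_j|\rho(\xi)^j\leq1$ for $j\geq2$, so $W_n(\xi)\leq1/\rho(\xi)$.

For the converse put $s=1/W_n(\xi)$. Translating $\phi$ changes only $a_1$, so we may assume that the support lies in $[0,L]$. We use the coordinate $\zeta=e^{iw}-1$ on the disc $|\zeta|\leq s/3$, where $|w|\leq s/2$, and write $\partial=d/dw=i(1+\zeta)\,d/d\zeta$. Set
\begin{equation*}
P=\frac{\hat\phi(\xi+w)}{\hat\phi(\xi)},\qquad G=\sum_{j=2}^{L+1}a_jw^j,\qquad H=e^{a_1w+G}=(1+\zeta)^\alpha e^G,
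\end{equation*}
where $\alpha=-ia_1$. Both $P$ and $\partial P$ are polynomials in $\zeta$ of degree at most $L$, and $P=H+O(\zeta^{L+2})$. On our disc, $|G|\leq1/2$ and $|\partial G|\leq3/(ns)$.

We claim that $|\alpha|\leq25L/s$. Write $e^G=\sum e_k\zeta^k$, so that $e_0=1$ and $|e_k|\leq2(3/s)^k$. The coefficient of $\zeta^{L+1}$ in $H$ is zero, that is,
\begin{equation*}
\sum_{k=0}^{L+1}\binom{\alpha}{L+1-k}e_k=0.
\end{equation*}
If $|\alpha|>25L/s$, then $|\binom\alpha{j-1}/\binom\alpha j|=j/|\alpha-j+1|\leq s/12$ for $1\leq j\leq L+1$. Dividing by $\binom\alpha{L+1}$ would give $1\leq2\sum_{k\geq1}4^{-k}=2/3$. This proves the claim, and hence $e^{-13L}\leq|H|\leq e^{13L}$ on the disc.

The polynomials $P$ and $\partial P-a_1P$ are the Taylor polynomials of degree $L$, in $\zeta$, of $H$ and $H\partial G$. On the smaller disc $|\zeta|\leq e^{-30}s/3$, Cauchy's estimates therefore yield
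\begin{equation*}
|P-H|\leq2e^{-30(L+1)}e^{13L}\leq\frac{|H|}2,\qquad|\partial P-a_1P-H\partial G|\leq\frac3{ns}\cdot\frac{|H|}{2}.
\end{equation*}
Thus $P\neq0$ and $|\lambda(\xi+w)-\lambda(\xi)|=n|\partial P/P-a_1|\leq9/s$ for $|w|\leq cs$. It follows that $|\lambda'|\leq C/s^2$ on $D(\xi,cs/2)$, so $\rho(\xi)$ is at least an absolute multiple of $s$.
\end{proof}

\noindent We can now state the result that will be proved in the next four sections.

\begin{theorem}\label{general}
Let $F\in\mathcal F(\kappa,V)$ and $u(x)=\frac1{2\pi}\int_\T F(\xi)e^{-ix\xi}\,d\xi$ for $x\in\Z$. Let $\mu$ be the measure $d\xi/\rho(\xi)$ on $\T\setminus\{F=0\}$, and for $1\leq p\leq\infty$ set
\begin{equation*}
\Lambda_p(F)=\big\|F\rho^{1-1/p}\big\|_{L^p(\mu)}.
\end{equation*}
Then
\begin{equation*}
c\min\{1,V^{1-2/p}\}\,\Lambda_p(F)\leq\|u\|_p\leq C\max\{1,V^{1-2/p}\}\,\Lambda_p(F).
\end{equation*}
\end{theorem}

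\section{The packets}\label{packetsec}

\noindent Fix $F\in\mathcal F(\kappa,V)$ and $p\in[1,\infty]$. If $F$ has real zeros, then $\mu$ is infinite near both ends of each component of $\T\setminus\{F=0\}$, because $\rho$ is Lipschitz. Otherwise $2\pi\leq\mu(\T)<\infty$. The following choice is thus possible in both cases.

\begin{convention}
Divide $\T\setminus\{F=0\}$ by points $\xi_j$ into consecutive arcs of equal $\mu$-measure $\eta\in[1/8,1/4]$. The index set is a cycle or a finite union of copies of $\Z$. Let $d(j,k)$ be its graph distance, taken to be infinite between different components. Put
\begin{equation*}
\rho_j=\rho(\xi_j),\qquad\lambda_j=\lambda(\xi_j),\qquad I_j=[\xi_{j-1},\xi_{j+1}],\qquad M_j=\max_{I_j}|F|.
\end{equation*}
\end{convention}

\noindent Along an arc of $\mu$-measure $t$, the function $\log\rho$ varies by at most $t$. If the arc has $\xi_j$ as an endpoint, its length is consequently between $(1-e^{-t})\rho_j$ and $(e^t-1)\rho_j$. In particular,
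\begin{equation*}
[\xi_{j-2},\xi_{j+2}]\subseteq D(\xi_j,2\rho_j/3),
\end{equation*}
we have $\rho\asymp\rho_j$ on this interval, and each of its four subarcs has length $\asymp\rho_j$. By rescaling one fixed smooth transition function to each subarc, we obtain a smooth partition of unity $\{\chi_j\}$ on $\T\setminus\{F=0\}$ such that $\chi_j\geq0$ is supported in $I_j$, $\int\chi_j\,d\xi\asymp\rho_j$, and $|(d/d\xi)^k\chi_j|\leq C\rho_j^{-k}$ for $k\leq3$. The normalized \emph{packets} are
\begin{equation*}
v_j(x)=\frac1{2\pi M_j\rho_j}\int_\T\chi_j(\xi)F(\xi)e^{-ix\xi}\,d\xi\qquad(x\in\Z).
\end{equation*}
By dominated convergence, we have pointwise
\begin{equation}\label{expansion}
u=\sum_jM_j\rho_jv_j.
\end{equation}

\begin{lemma}\label{packetlemma}
For all $j$ and $x$, $|v_j(x)|\leq C(1+\rho_j|\lambda_j-ix|)^{-3}$. In particular, $\|v_j\|_1\leq C/\rho_j$.
\end{lemma}
\begin{proof}
By \eqref{localform}, the integrand is the product of $\chi_je^E$ and
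\begin{equation*}
F(\xi_j)e^{-ix\xi_j}e^{(\lambda_j-ix)(\xi-\xi_j)}.
\end{equation*}
The second factor has modulus at most $e^{1/2}M_j$ on $I_j$. By Cauchy's estimates, the $k$th derivative of the first is at most $C\rho_j^{-k}$ for $k\leq3$. Estimate the integral directly if $\rho_j|\lambda_j-ix|\leq1$, and integrate by parts three times otherwise. The bound for $\|v_j\|_1$ follows because $\rho_j\leq1$.
\end{proof}

\noindent Infinitely many packets may meet at one point, as happens when $F$ has a real zero. Their sizes then decrease geometrically, and we record this with weights. Put
\begin{equation*}
g_j=M_j\rho_j^{1-1/p},\qquad g_j^*=\sup_kg_ke^{-d(j,k)/100},\qquad\theta_j=g_j/g_j^*\in(0,1],
\end{equation*}
and let $\mathcal E=\{j:\theta_j=1\}$.

\begin{lemma}\label{weightlemma}
If $j\in\mathcal E$, then $|F|\geq cM_j$ on $I_j$. Moreover, with norms taken in counting measure,
\begin{equation*}
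\Lambda_p(F)\asymp\|g^*\|_p\asymp\|g1_{\mathcal E}\|_p.
\end{equation*}
\end{lemma}
\begin{proof}
For $j\in\mathcal E$ we have $g_{j\pm1}\leq e^{1/100}g_j$, and so $M_{j\pm1}\leq CM_j$. Suppose that $\Re\lambda_j\geq0$; the other case is symmetric. By \eqref{localform},
\begin{equation*}
M_j\leq e^{1/2}|F(\xi_j)|e^{(\xi_{j+1}-\xi_j)\Re\lambda_j},\qquad M_{j+1}\geq e^{-1/2}|F(\xi_j)|e^{(\xi_{j+2}-\xi_j)\Re\lambda_j}.
\end{equation*}
As $\xi_{j+2}-\xi_{j+1}\asymp\rho_j$, we find $\rho_j|\Re\lambda_j|\leq C$. The first assertion now follows from \eqref{localform}.

The arcs $I_j$ cover $\T\setminus\{F=0\}$ with bounded overlap, and $\mu(I_j)\asymp1$. Hence $\Lambda_p(F)\leq C\|g\|_p\leq C\|g^*\|_p$ and, by the first assertion, $\|g1_{\mathcal E}\|_p\leq C\Lambda_p(F)$.

Finally, $g_k\to0$ at the ends of each infinite component, so the supremum defining $g_j^*$ is attained at some $k$. This $k$ belongs to $\mathcal E$, since otherwise the triangle inequality for $d$ would produce a larger term. Thus $g_j^*\leq\sum_{k\in\mathcal E}g_ke^{-d(j,k)/100}$, and Young's inequality on each component gives $\|g^*\|_p\leq C\|g1_{\mathcal E}\|_p$.
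\end{proof}

\section{Counting the packets at a point}\label{countsec}

\noindent This section proves that the packets reaching a given $x$ have total weight $O(V)$. We start with a geometric lemma. For $\omega\in\R$ and $t>0$, let
\begin{equation*}
\mathcal A(\omega,t)=\{w\in\C:t/8\leq|w-\omega|\leq8t\}.
\end{equation*}
Given $Z\subseteq\C$, we say that an open interval $J\subseteq\R$ is \emph{free}, with center $\omega\in\R\setminus J$, if $\mathcal A(\omega,|\xi-\omega|)$ is disjoint from $Z$ for every $\xi\in J$.

\begin{lemma}\label{freelemma}
Let $Z\subseteq\C$ be finite, non-empty and invariant under conjugation. Then $\R$ is the union of at most $C|Z|$ points and at most $C|Z|$ free intervals.
\end{lemma}
\begin{proof}
Let $r(\xi)$ be the distance from $\xi$ to $Z$. Divide $\R$ into at most $|Z|$ intervals, on each of which one point $z\in Z$ is nearest, and cut each such interval at $\omega=\Re z$ if it contains that point. Call the resulting open intervals cells. A point $\xi$ of a cell is \emph{bad} if $\mathcal A(\omega,t)$ meets $Z$, where $t=|\xi-\omega|$. The bad points of a cell form a finite union of intervals, and the complementary intervals in the cell are free.

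Let $\xi$ be bad and $z'\in Z\cap\mathcal A(\omega,t)$. Then $t\leq r(\xi)\leq9t$. Since $\omega$ is the midpoint of $z$ and $\bar z$, one of these two points is at distance at least $t/8$ from $z'$. So there are two points of $Z$ within $9r(\xi)$ of $\xi$ that are at least $r(\xi)/72$ apart.

Choose nested sets $Z_k\subseteq Z_{k+1}$, $k\in\Z$, where $Z_k$ is a maximal $2^{-k}$-separated subset of $Z$. Suppose that $2^{-k}\leq r(\xi)<2^{1-k}$. Each of our two points is within $2^{-k-8}$ of a point of $Z_{k+8}$. These points of $Z_{k+8}$ are distinct and less than $2^{6-k}$ apart, so they cannot both lie in $Z_{k-6}$. Hence $\xi$ is within $19\cdot2^{-k}$ of $Z_{k+8}\setminus Z_{k-6}$, and
\begin{equation}\label{badint}
\int_{\text{bad}}\frac{d\xi}{r(\xi)}\leq38\sum_k|Z_{k+8}\setminus Z_{k-6}|\leq C|Z|.
\end{equation}

A component of the bad set that does not reach an end of its cell contains a full range $s/8\leq t\leq8s$. It thus contributes at least $(\log64)/9$ to \eqref{badint}. There are therefore at most $C|Z|$ bad components and at most $C|Z|$ complementary intervals. By \eqref{badint} again, the bad components can be cut into a total of at most $C|Z|$ intervals on each of which $\int d\xi/r\leq1/20$. Because $r$ is $1$-Lipschitz, such an interval with left endpoint $\omega'$ has length at most $(e^{1/20}-1)r(\omega')<r(\omega')/8$. Its interior is free with center $\omega'$.
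\end{proof}

\noindent We use Schottky's theorem in the following form, which is an immediate consequence of Montel's normality criterion \cite[Chapter XII]{Con}. There is an absolute constant $C_0\geq1$ such that, if $h$ is holomorphic on $1/8<|w|<8$ and omits the values $0$ and $1$, then on the set $1/2\leq|w|\leq4$ either $|h|\geq1$ everywhere or $|h|\leq C_0$ everywhere.

For the rest of the section, fix $x\in\Z$ and $K\geq1$, and put
\begin{equation*}
R=\lambda-ix,\qquad q=\frac1{100C_0K^2},\qquad T=\frac2q.
\end{equation*}
The next lemma converts a bound for $R$ at one real point into a bound on a whole circle.

\begin{lemma}\label{circlelemma}
Let $\xi,\omega\in\R$ and $0<t=|\xi-\omega|\leq\kappa/100$. Suppose that none of $F$, $R$, $R'$ and $R'-qR^2$ vanishes on $\mathcal A(\omega,t)$. If $\rho(\xi)|R(\xi)|\leq K$, then $|R|\leq T/t$ on the circle $|w-\omega|=2t$.
\end{lemma}
\begin{proof}
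On the annulus, $S=1/R$ is holomorphic and has no zeros, and $-S'/q=R'/(qR^2)$ omits $0$ and $1$. Let $U=\{t/2\leq|w-\omega|\leq4t\}$ and let $w_0$ be a point of the circle. Schottky's theorem leaves two cases.

Suppose first that $|S'|\geq q$ on $U$. The gradient of $|S|$ has length $|S'|$, so the function $|S(w)|+\frac q2|w-w_0|$ has no local minimum in $D(w_0,t)$. Its minimum over the closed disc, which lies in $U$, is therefore taken on the boundary. This gives $|S(w_0)|\geq qt/2=t/T$.

Suppose next that $|S'|\leq C_0q=1/(100K^2)$ on $U$. If $\rho(\xi)\leq t/2$, the point $w$ in \eqref{touch} lies in $U$ and satisfies $|R(w)|\leq2K/\rho(\xi)$. Then $|S'(w)|\geq1/(4K^2)$, a contradiction. So $\rho(\xi)>t/2$, whence $|S(\xi)|\geq t/(2K)$. We can join $\xi$ to $w_0$ in $U$ by a path of length less than $8t$, and thus
\begin{equation*}
|S(w_0)|\geq\frac t{2K}-\frac{8t}{100K^2}\geq\frac t{4K}\geq\frac tT.\qedhere
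\end{equation*}
\end{proof}

\begin{proposition}\label{countprop}
For every $x\in\Z$ and $K\geq1$,
\begin{equation}\label{count}
\sum_{j:\ \rho_j|\lambda_j-ix|\leq K}\theta_j\leq CK^2V.
\end{equation}
\end{proposition}
\begin{proof}
The functions $F^2R$, $F^2R'$ and $F^2(R'-qR^2)$ are linear combinations of $F^2$, $FF'$, $(F')^2$ and $FF''$. The first two are not identically zero because $\lambda$ is not constant. Neither is the third, since $(1/R)'\equiv-q$ is incompatible with periodicity. Note that $F^2R=F(F'-ixF)$ vanishes at every zero of $F$. Let $Z$ consist of the zeros of these three functions in $\{|\Re w|\leq3\pi,\ |\Im w|<\kappa\}$, their conjugates, and the points of $(\kappa/100)\Z\cap[-3\pi,3\pi]$. Then $|Z|\leq CV$.

Regard the $\xi_j$ as points of $[-\pi,\pi)$. By Lemma \ref{freelemma} and the bound $\theta_j\leq1$, it suffices to show that the indices with $\xi_j$ in a given free interval $J\subseteq(-\pi,\pi)$ contribute at most $CT$ to \eqref{count}. Let $\omega$ be the center of $J$. For $\xi\in J$, the closed interval with midpoint $\xi$ and length $|\xi-\omega|$ avoids $Z$. Hence $|\xi-\omega|\leq\kappa/100$, and the non-vanishing hypothesis of Lemma \ref{circlelemma} holds at $\xi$. After translating and possibly reflecting the variable, we may assume that $\omega=0$ and $J\subseteq(0,\infty)$.

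The points $\xi_j$ accumulate only at zeros of $F$, and neither $J$ nor its right endpoint contains such a zero. So, if $J$ contributes at all, there is a largest point $t=\xi_j\in J$ that occurs in \eqref{count}. By Lemma \ref{circlelemma}, $|R|\leq T/t$ on $|w|=2t$. Let $z_1,\dots,z_k$ be the zeros of $F$ inside this circle, repeated according to multiplicity. The argument principle gives $k\leq2T$. Since $J$ is free,
\begin{equation}\label{zerosmall}
|z_l|<\xi/8\qquad\text{for all $l$ and all }\xi\in J\cap(0,t].
\end{equation}
Write
\begin{equation*}
R(w)=\sum_{l=1}^k\frac1{w-z_l}+H(w).
\end{equation*}
The maximum principle gives $|H|\leq3T/t$ for $|w|\leq2t$, and so $|H'|\leq6T/t^2$ for $|w|\leq3t/2$.

If $k=0$, it follows that $\rho\geq t/(3\sqrt T)$ on $[0,t]$. This interval then has $\mu$-measure at most $3\sqrt T$ and contains at most $C\sqrt T$ of the points $\xi_j$, which is enough.

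Now let $k\geq1$. For $\xi\in J\cap(0,t]$, \eqref{zerosmall} shows that
\begin{equation}\label{Rprime}
|R'|\leq\frac{8k}{\xi^2}+\frac{6T}{t^2}\qquad\text{on }D(\xi,\xi/2).
\end{equation}
In particular $\rho(\xi)\geq\xi/(5\sqrt T)$. With $t_0=t/(12T)$, the set $J\cap[t_0,t]$ therefore contains at most $C\sqrt T\log(12T)\leq CT$ of the points $\xi_j$. For $\xi\in J\cap(0,t_0]$, we get from \eqref{zerosmall} and \eqref{Rprime} that
\begin{equation}\label{monomial}
\frac{\xi}{3\sqrt k}\leq\rho(\xi)\leq2\xi,\qquad\frac d{d\xi}\log|F|=\Re R\geq\frac{8k}{9\xi}-\frac1{4\xi}\geq\frac k{2\xi}\geq\frac1{6\rho(\xi)}.
\end{equation}
So, in this range, $|F|$ is increasing and grows by a factor of at least $e^{\eta/6}\geq e^{-0}e^{1/48}$ from each $\xi_j$ to the next.

At most two points $\xi_j\in J\cap(0,t_0]$ have $I_j\not\subseteq J\cap(0,t_0]$, and we bound their weights by $1$. List the indices of the others from right to left as $j_0,j_1,\dots$; they are consecutive. By \eqref{monomial},
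\begin{equation*}
M_{j_l}\leq e^{-l/48}M_{j_0},\qquad\rho_{j_l}\leq2\xi_{j_0}\leq6\sqrt k\,\rho_{j_0}.
\end{equation*}
Hence $g_{j_l}\leq6\sqrt k\,e^{-l/48}g_{j_0}$, whereas $g_{j_l}^*\geq e^{-l/100}g_{j_0}$. We conclude that $\sum_l\theta_{j_l}\leq C\sqrt k\leq CT$.
\end{proof}

\section{The upper bound}\label{uppersec}

\noindent Let $\nu$ be the measure on the index set that gives $j$ the mass $1/\rho_j$, the width of the $j$th packet. For a finitely supported sequence $\beta$, define
\begin{equation*}
\mathcal T\beta=\sum_j\beta_j\theta_jv_j.
\end{equation*}

\begin{lemma}\label{operator}
For $1\leq r\leq\infty$, $\|\mathcal T\beta\|_r\leq C\max\{1,V^{1-2/r}\}\|\beta\|_{L^r(\nu)}$.
\end{lemma}
\begin{proof}
The case $r=1$ follows from Lemma \ref{packetlemma}. For $r=2$, Parseval's identity and the bounded overlap of the arcs $I_j$ give
\begin{equation*}
\|\mathcal T\beta\|_2^2=\frac1{2\pi}\int_\T\Big|\sum_j\frac{\beta_j\theta_j\chi_jF}{M_j\rho_j}\Big|^2d\xi\leq C\sum_j\frac{|\beta_j|^2}{\rho_j}.
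\end{equation*}
For $r=\infty$, group the indices according to the dyadic size of $1+\rho_j|\lambda_j-ix|$. By Lemma \ref{packetlemma} and Proposition \ref{countprop},
\begin{equation*}
\sum_j\theta_j|v_j(x)|\leq C\sum_{l\geq0}2^{-3l}\,2^{2l}V\leq CV.
\end{equation*}
The Riesz--Thorin theorem gives the remaining cases.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{general}]
Let $\beta_j=M_j\rho_j/\theta_j=g_j^*\rho_j^{1/p}$. By Lemma \ref{weightlemma}, $\|\beta\|_{L^p(\nu)}=\|g^*\|_p\leq C\Lambda_p(F)$. By \eqref{expansion}, $u$ is the pointwise limit of the images under $\mathcal T$ of finite truncations of $\beta$. Apply Lemma \ref{operator} with $r=p$ to these truncations and pass to the limit.
\end{proof}

\section{The lower bound}\label{lowersec}

\noindent We test $u$ against its own packets. Every term of the resulting pairing is positive, so cancellation between packets plays no role.

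\begin{proof}[Proof of the lower bound in Theorem \ref{general}]
Let $p'$ be the exponent conjugate to $p$, and let $\beta\geq0$ be finitely supported in $\mathcal E$. By Parseval's identity and Lemma \ref{weightlemma},
\begin{equation*}
\sum_xu(x)\overline{\mathcal T\beta(x)}=\sum_{j\in\mathcal E}\frac{\beta_j}{2\pi M_j\rho_j}\int_\T\chi_j|F|^2\,d\xi\geq c\sum_{j\in\mathcal E}\beta_j\,M_j\rho_j\,\nu(\{j\}).
\end{equation*}
By Lemma \ref{operator} with $r=p'$, the left side is at most
\begin{equation*}
C\max\{1,V^{2/p-1}\}\|u\|_p\|\beta\|_{L^{p'}(\nu)}.
\end{equation*}
The $L^p(\nu)$ norm of $(M_j\rho_j)_{j\in\mathcal E}$ is $\|g1_{\mathcal E}\|_p$. Taking the supremum over $\beta$ of norm one, we obtain $\|g1_{\mathcal E}\|_p\leq C\max\{1,V^{2/p-1}\}\|u\|_p$. Lemma \ref{weightlemma} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainsup} and \ref{mainp}]
By Proposition \ref{member}, Theorem \ref{general} applies to $F=\hat\phi^n$ and $u=\phi^{(n)}$ with $\kappa=1$ and $V=3L$. We have $\Lambda_\infty(F)=\sup|F|\rho$ and $\Lambda_p(F)^p=\int|F|^p\rho^{p-2}\,d\xi$ for finite $p$. Since $|1-2/p|\leq1$, Lemma \ref{truncate} allows us to replace $\rho$ by $1/W_n$ at the cost of an absolute factor in $\Lambda_p(F)$.
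\end{proof}

\begin{remark}\label{recover}
Let us recover \eqref{old}. Fix $\phi$ with $A=1$ and let $\Omega\subseteq\T$ be the finite set where $|\hat\phi|=1$. For $\xi_0\in\Omega$, let $m(\xi_0)$ be the least $j\geq2$ with $a_j(\xi_0)\neq0$, and let $m=\max_\Omega m(\xi_0)$. We have $m\leq L+1$: otherwise Lemma \ref{truncate} would bound $n(\log\hat\phi)''$ on a fixed disc for all $n$, forcing $(\log\hat\phi)''\equiv0$. In a fixed neighborhood of $\Omega$, $W_n/n^{1/m}$ is bounded below. At a point with $m(\xi_0)=m$ it is also bounded above. Outside the neighborhood, $|\hat\phi|^n$ is exponentially small. The supremum in Theorem \ref{mainsup} is thus of order $n^{-1/m}$.
\end{remark}

\section{A concentration inequality}\label{KRsec}

\noindent The factor $L$ in Theorem \ref{mainsup} is too costly for Theorem \ref{mainKR}, so we argue directly. We need Nazarov's form of Tur\'an's lemma \cite[Theorem 1.4]{Naz}: there is an absolute constant $C_1\geq1$ such that, if $h(\xi)=\sum_{k=1}^Nh_ke^{iy_k\xi}$ with distinct integers $y_k$, and $E\subseteq\T$ has normalized measure $|E|>0$, then
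\begin{equation}\label{nazarov}
\sum_{k=1}^N|h_k|\leq\left(\frac{C_1}{|E|}\right)^{N-1}\sup_E|h|.
\end{equation}
We combine it with one integration by parts and a bound on total variation in terms of the degree, a device familiar from the work of LeVeque and Trefethen \cite{LT} on the Kreiss matrix theorem.

\begin{proof}[Proof of Theorem \ref{mainKR}]
The lower bound for $\delta$ holds because $|y_1-\alpha|+|y_N-\alpha|\geq L$. We may assume that $A=1$ and $y_1=0$. Fix $x\in\Z$, write $f=\hat\phi$, and put
\begin{equation*}
h=(n+1)f'-ixf,\qquad\text{so that}\qquad(f^{n+1}e^{-ix\xi})'=hf^ne^{-ix\xi}.
\end{equation*}
The moduli of the coefficients of $h$ add up to
\begin{equation*}
M=\sum_y|(n+1)y-x|\,|\phi(y)|\geq nL\delta.
\end{equation*}
For $\tau>0$, insert the factor $(\tau^2+h\bar h)/(\tau^2+|h|^2)$ in the Fourier inversion formula and integrate its second term by parts. Since $|f|\leq1$ and
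\begin{equation*}
\left|\left(\frac{\bar h}{\tau^2+|h|^2}\right)'\right|=\frac{|\tau^2\bar h'-\bar h^2h'|}{(\tau^2+|h|^2)^2}\leq\frac{|h'|}{\tau^2+|h|^2},
\end{equation*}
we obtain
\begin{equation*}
|\phi^{(n)}(x)|\leq\frac1{2\pi}\int_\T\frac{\tau^2\,d\xi}{\tau^2+|h|^2}+\frac1{2\pi}\int_\T\frac{|h'|\,d\xi}{\tau^2+|h|^2}=:\mathcal I_1+\mathcal I_2.
\end{equation*}
By \eqref{nazarov}, $|\{|h|\leq t\tau\}|\leq C_1(t\tau/M)^{1/(N-1)}$, and therefore
\begin{equation*}
\mathcal I_1=\int_0^\infty\frac{2t}{(1+t^2)^2}\,|\{|h|\leq t\tau\}|\,dt\leq C\left(\frac\tau M\right)^{1/(N-1)}.
\end{equation*}
A non-constant real trigonometric polynomial $P$ of degree at most $L$ takes each value at most $2L$ times on $\T$, so $\int_\T|P'|/(\tau^2+P^2)\,d\xi\leq2\pi L/\tau$. Applied to $\Re h$ and $\Im h$, this gives $\mathcal I_2\leq2L/\tau$. Choosing $\tau=M(L/M)^{(N-1)/N}$, we get
\begin{equation*}
|\phi^{(n)}(x)|\leq C(L/M)^{1/N}\leq C(n\delta)^{-1/N},
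\end{equation*}
which is \eqref{KR1}.

Since $N\leq L+1$ and $\|\phi^{(n)}\|_\infty\leq1$, it follows that $\|\phi^{(n)}\|_\infty\leq C(n\delta)^{-1/(L+1)}$. The minimum defining $\delta$ is attained at a point of the support, so
\begin{equation*}
L\delta\geq\|\phi\|_1-\|\phi\|_\infty\geq1-\|\phi\|_\infty.
\end{equation*}
As $L^{1/(L+1)}$ is bounded, this proves \eqref{KR2}.
\end{proof}

\section{Examples}\label{exsec}

\noindent The first two examples show that our theorems are sharp. The third is the family \eqref{exdef}.

\subsection{Two distant points}\label{sharpL}

Let $\phi_L$ take the value $1/2$ at $0$ and at $L$, and vanish elsewhere. Let $\rho^{[L]}$ be the radius attached to $F_L=\hat\phi_L^n$ with $\kappa=1$. We have $F_L(w)=F_1(Lw)$, and on the real axis
\begin{equation*}
|(F_L'/F_L)'(\xi)|=\frac{nL^2}{4\cos^2(L\xi/2)}\geq\frac14.
\end{equation*}
The restriction $s\leq1$ thus changes the radius by a factor of at most $2$, and so $\rho^{[L]}(\xi)\asymp\rho^{[1]}(L\xi)/L$. Consequently $\Lambda_p(F_L)\asymp L^{2/p-1}\Lambda_p(F_1)$. Theorem \ref{general} with $V=3$ now gives
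\begin{equation*}
\|\phi_L^{(n)}\|_p=\|\phi_1^{(n)}\|_p\asymp\Lambda_p(F_1)\asymp L^{1-2/p}\Lambda_p(F_L)
\end{equation*}
for all $n$, $L$ and $1\leq p\leq\infty$. Both $\phi_1$ and $\phi_L$ are supported in $[0,L]$. In view of Lemma \ref{truncate}, the former attains the factor $1$ in Theorems \ref{mainsup} and \ref{mainp}, and the latter attains the factor $L^{1-2/p}$.

\subsection{Lagrange interpolation and the slowest decay}\label{lagrange}

Let $N\geq2$, $0<\epsilon\leq1/2$, $k=\lfloor(N-1)/2\rfloor$ and $\alpha=k+\epsilon$. Define $\phi$ on $\{0,\dots,N-1\}$ by
\begin{equation*}
\phi(y)=\prod_{\substack{0\leq j\leq N-1\\j\neq y}}\frac{\alpha-j}{y-j}.
\end{equation*}
Then $\hat\phi(0)=1$. By the stability theorem for interpolatory schemes \cite{Str,IS}, these weights satisfy $|\hat\phi|\leq1$ on $\R$ whenever $|\alpha-(N-1)/2|\leq1/2$. So $A=1$. From the definition,
\begin{equation}\label{lagid}
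(\alpha-y)\phi(y)=\gamma(-1)^{N-1-y}\binom{N-1}y,\qquad\gamma=\frac1{(N-1)!}\prod_{j=0}^{N-1}(\alpha-j).
\end{equation}
The product has modulus $\epsilon\prod_{j=1}^k(j+\epsilon)\prod_{j=1}^{N-1-k}(j-\epsilon)$, whence $4^{-N}\epsilon\leq|\gamma|\leq\epsilon$. It follows that $\delta\geq\min_{0\le y<N}|\phi(y)|\geq8^{-N}\epsilon$.

Put $\psi(\xi)=e^{-i\alpha\xi}\hat\phi(\xi)$. By \eqref{lagid}, $|\psi'(\xi)|=|\gamma||e^{i\xi}-1|^{N-1}$, and so $|\psi(\xi)^n-1|\leq n\epsilon|\xi|^N$. Let $r=\frac14\min\{1,(n\epsilon)^{-1/N}\}$ and let $x$ be an integer nearest to $n\alpha$. Then $\Re(\hat\phi(\xi)^ne^{-ix\xi})\geq1/2$ for $|\xi|\leq r$. The function $(1-|\xi|/r)_+$ on $\T$ has non-negative Fourier coefficients with sum $1$. Hence
\begin{equation*}
\|\phi^{(n)}\|_\infty\geq\left|\frac1{2\pi}\int_{-r}^r\Big(1-\frac{|\xi|}r\Big)\hat\phi(\xi)^ne^{-ix\xi}\,d\xi\right|\geq\frac r{4\pi}\geq c\min\{1,(n\delta)^{-1/N}\}.
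\end{equation*}
This matches \eqref{KR1} for every $N$ and every $n\geq1/\delta$. Since $\delta\to0$ as $\epsilon\to0$, the power of $\delta$ is optimal as well. Here $N=L+1$, so the exponent in \eqref{KR2} cannot be improved either.

\subsection{The Lax--Wendroff scheme with viscosity}\label{threepoint}

\begin{proposition}
The functions \eqref{exdef} satisfy \eqref{exsup} and \eqref{exone} for all $n\geq1$, with absolute constants. In \eqref{exone}, a fraction with zero denominator is read as $+\infty$.
\end{proposition}
\begin{proof}
Let $|\xi|\leq\pi$ and $t=\sin^2(\xi/2)$. We have $\hat\phi=1-2bt+i\alpha\sin\xi$, so $|\hat\phi|\geq1/2$ and $1-|\hat\phi|^2=4\sigma^2t(1-t)+4b(1-b)t^2$. Therefore
\begin{equation}\label{dissip}
-\log|\hat\phi(\xi)|\asymp\sigma^2\xi^2+\alpha^2\xi^4.
\end{equation}
A computation gives $2a_2=-Q/\hat\phi^2$, where
\begin{equation*}
Q(\xi)=\sigma^2-b(1-b)(1-\cos\xi)+i\alpha(1-b)\sin\xi.
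\end{equation*}
As $L=2$ and $3a_3=a_2'$, we obtain $W_n\asymp1+|nQ|^{1/2}+|nQ'|^{1/3}$. Put $w_n=1+\sigma n^{1/2}+|n\alpha|^{1/3}$. Using the imaginary parts of $Q$ and $Q'$ for a lower bound, and the inequalities $|Q|\leq C(\sigma^2+|\alpha\xi|)$ and $|Q'|\leq C(\sigma^2+|\alpha|)$ for an upper bound, we find
\begin{equation}\label{Wex}
c\big(1+|n\alpha|^{1/3}+|n\alpha\sin\xi|^{1/2}\big)\leq W_n(\xi)\leq C\big(w_n+|n\alpha\xi|^{1/2}\big).
\end{equation}

For $|\xi|\leq1/2$ we also have $\Re Q\geq\frac78\sigma^2-|\Im Q|$, so $|Q|\geq c\sigma^2$ and $W_n\geq cw_n$. For $|\xi|\geq1/2$, \eqref{dissip} gives $|\hat\phi|^n\leq C/(1+\sigma n^{1/2})$. In both ranges $|\hat\phi|^n/W_n\leq C/w_n$, while at $\xi=0$ this quotient is at least $c/w_n$. Theorem \ref{mainsup} yields \eqref{exsup}.

Next let $\ell=\min\{1,(n\alpha^2)^{-1/4},(n\sigma^2)^{-1/2}\}$. By \eqref{dissip}, $|\hat\phi|^n\geq c$ on $[-\ell,\ell]$ and $|\hat\phi(\xi)|^n\leq Ce^{-c\xi^2/\ell^2}$ on $[-\pi,\pi]$. With \eqref{Wex}, this gives
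\begin{equation*}
c|n\alpha\ell^3|^{1/2}\leq\Lambda_{n,1}\leq C\big(\ell w_n+|n\alpha\ell^3|^{1/2}\big)\leq C\big(1+|n\alpha\ell^3|^{1/2}\big).
\end{equation*}
Since $\|\phi^{(n)}\|_1\geq\hat\phi(0)^n=1$, Theorem \ref{mainp} shows that $\|\phi^{(n)}\|_1\asymp1+|n\alpha\ell^3|^{1/2}$, which is \eqref{exone}.
\end{proof}

\noindent When $\sigma=0$, \eqref{exone} contains the classical growth rate $n^{1/8}$ of the Lax--Wendroff scheme \cite{Hed}. When $0<\sigma\leq|\alpha|$, it shows that the growth stops at $n\asymp\alpha^2\sigma^{-4}$, and that the stability constant satisfies $\sup_n\|\phi^{(n)}\|_1\asymp\sigma^{-1/2}$.

\end{document}
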